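\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IX}{\widehat X_\varphi}
\newcommand{\Mf}{\mathcal M_f}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A Short Proof that the Irregular Set has Full Pressure]{A Short Proof that the Irregular Set for Maps with Specification has Full Topological Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that, for a continuous map of a compact metric space with the specification property, the points at which the Birkhoff averages of a continuous function diverge form a set which is empty or has full topological pressure. We give a short proof of this theorem in its general form, where specification is assumed only on an invariant subset. Every orbit can be made irregular by overwriting it on a fixed set of times of small density, and such overwriting has little effect on pressure. The proof needs no fractal construction, distribution principle or Katok entropy formula. It also applies to ratios of Birkhoff sums.
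\end{abstract}

\maketitle

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. The irregular set of a continuous function $\varphi:X\to\IR$ is
\[
\IX:=\Big\{x\in X:\ \frac1n\sum_{i=0}^{n-1}\varphi(f^ix)\text{ does not converge as }n\to\infty\Big\}.
\]
Every invariant measure gives this set measure zero. Nevertheless, Thompson \cite{Th1} showed that if $f$ has the specification property, then $\IX$ is either empty or has the same topological pressure as $X$, for every continuous potential. We give a simpler proof of his main theorem, with a slightly stronger conclusion (theorem \ref{main}).

Full entropy of the irregular set was found by Pesin and Pitskel \cite{PP} for the full shift on two symbols, by Barreira and Schmeling \cite{BS} for uniformly hyperbolic systems, and by Chen, K\"upper and Shu \cite{CKS} for maps with specification. The proof in \cite{Th1}, like that for almost specification in \cite{Th2}, follows a scheme of Takens and Verbitskiy \cite{TV}. One chooses two nearly optimal measures, extracts separated sets from them by Katok's formula, and glues these at finer and finer scales into a fractal inside $\IX$. One then builds measures on the fractal and estimates the mass of dynamical balls. The extension to some non-uniformly hyperbolic systems in \cite{GPS} takes \cite{Th2} as an input.

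We compare $\IX$ with $X$ directly. Fix a large integer $q$, and call the time intervals $[q2^k,(q+1)2^k)$ \emph{windows}. Given any point $x$, one use of specification, at one scale, produces a point $y$ which follows $x$ outside the windows. Inside the windows, $y$ follows in alternation two orbits with different averages, so $y$ is irregular. A cover of $\IX$ by dynamical balls therefore describes every orbit in $X$, except during the windows. The windows have upper density at most $2/q$, so it costs little to list all possible behaviours there. This turns the cover of $\IX$ into an almost equally efficient cover of $X$.

These ideas have precedents in symbolic dynamics. Pesin and Pitskel \cite{PP} turn generic sequences into irregular ones by changing symbols, and Burgos \cite{Bu} extends their method to mixing shifts of finite type. Albeverio, Pratsiovytyi and Torbin \cite{APT} obtain large sets of non-normal numbers by prescribing the digits in growing blocks which occupy a small proportion of the positions; our windows are of this kind. It is well known that changing a small proportion of the digits has little effect on dimension (see \cite{GMSW} for sharp results on effective dimension). Dynamical balls with exceptional times appear in \cite{PS} and \cite{Th2}, and our count is like one in the proof of the modified Katok formula in \cite{Th2}. What we add is that, when the overwriting is applied to all orbits and the count is applied to covers, these two steps prove the general theorem.

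In \S1, we recall the definitions and standard facts. We state the results in \S2 and prove them in \S3. In \S4, we illustrate the argument on the full shift. In \S5, we treat ratios of Birkhoff sums.

\section{Preliminaries}

We write $\IN=\{0,1,2,\ldots\}$, and intervals of time consist of integers. For $\psi\in C(X)$, let $\|\psi\|$ be the supremum norm, $S_n\psi:=\sum_{i=0}^{n-1}\psi\circ f^i$ and
\[
\Var(\psi,\epsilon):=\sup\{|\psi(x)-\psi(y)|:d(x,y)<\epsilon\}.
\]
A set $X'\subseteq X$ is invariant if $f(X')\subseteq X'$. We write $\Mf(X')$ for the set of $f$-invariant Borel probability measures $\mu$ with $\mu(X')=1$, and $h_\mu$ for the entropy of $\mu$. Let
\[
d_n(x,y):=\max_{0\le i<n}d(f^ix,f^iy),\qquad B_n(z,\epsilon):=\{x\in X:d_n(x,z)<\epsilon\}.
\]
We call $n\ge1$ the order of the ball $B_n(z,\epsilon)$.

\subsection{Definition of the topological pressure}
We use the Pesin--Pitskel definition, in the form given in \cite{Th1}. Fix $\psi\in C(X)$. For $s\in\IR$, give the ball $B=B_n(z,\epsilon)$ the weight
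\[
w_s(B):=\exp\Big(-sn+\sup_{x\in B}S_n\psi(x)\Big).
\]
For $Z\subseteq X$, let $M(Z,s,\epsilon,N)$ be the infimum of $\sum_{B\in\Gamma}w_s(B)$ over the finite or countable covers $\Gamma$ of $Z$ by balls $B_n(z,\epsilon)$ with $z\in X$ and $n\ge N$. This quantity is non-decreasing in $N$ and non-increasing in $s$. Put
\[
P_Z(\psi,\epsilon):=\inf\Big\{s:\lim_{N\to\infty}M(Z,s,\epsilon,N)=0\Big\},\qquad
P_Z(\psi):=\lim_{\epsilon\to0}P_Z(\psi,\epsilon).
\]
The last limit exists \cite{Pe}, and may be infinite. Clearly $P_Z(\psi)\le P_X(\psi)$.

For a non-empty compact invariant set $K$, the classical pressure is
\[
P_K^{classic}(\psi):=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\Lambda_n(\epsilon),\qquad
\Lambda_n(\epsilon):=\sup_E\sum_{x\in E}e^{S_n\psi(x)}.
\]
Here $E\subseteq K$ ranges over the $(n,\epsilon)$ separated sets, that is, those in which distinct points satisfy $d_n(x,x')>\epsilon$. Besides Birkhoff's ergodic theorem, we need only the following textbook fact.

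\begin{theorem}\label{classic}
If $K\subseteq X$ is non-empty, compact and invariant, then
\[
P_K(\psi)=P_K^{classic}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\Mf(K)\Big\}.
\]
\end{theorem}

The second equality is the variational principle \cite[Theorem 9.10]{Wa}. The first is due to Bowen \cite{Bo} for $\psi=0$ and to Pesin and Pitskel \cite{PP} in general. It is also assumed in \cite{Th1}, but we recall the usual argument for completeness.

\begin{proof}[Proof of the first equality]
The balls $B_n(x,\epsilon)$ centred on a maximal $(n,\epsilon/2)$ separated subset of $K$ cover $K$. Their total weight is at most $\Lambda_n(\epsilon/2)e^{n(\Var(\psi,\epsilon)-s)}$. Hence $P_K(\psi,\epsilon)\le P_K^{classic}(\psi)+\Var(\psi,\epsilon)$.

Conversely, let $s>P_K(\psi,\epsilon)$. By compactness, $K$ has a finite cover by balls of radius $\epsilon$ with total weight $Q<1$. Let $L$ be their largest order. Given $x\in K$ and $n\ge1$, choose a ball of the cover containing $x$, say of order $n_1$, then one containing $f^{n_1}x$, and so on. Stop when the orders add up to at least $n$. This assigns to $x$ a word of balls, and $e^{-sn+S_n\psi(x)}$ is at most $C:=e^{L(|s|+\|\psi\|)}$ times the product of their weights. Distinct points of an $(n,2\epsilon)$ separated set receive distinct words, so $e^{-sn}\Lambda_n(2\epsilon)\le C\sum_{t\ge1}Q^t$. Thus $\limsup_n\frac1n\log\Lambda_n(2\epsilon)\le P_K(\psi,\epsilon)$. Let $\epsilon\to0$ in both estimates.
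\end{proof}

\subsection{The specification property}

\begin{definition}[\cite{Th1}]
Let $X'\subseteq X$ be invariant, but not necessarily compact. The map $f$ has the \emph{specification property on $X'$} if each $\epsilon>0$ admits an integer $m(\epsilon)\ge1$ as follows. Given finitely many intervals $[a_j,b_j]\subset\IN$ with $a_{j+1}-b_j\ge m(\epsilon)$, and points $x_j\in X'$, some $y\in X$ satisfies
\begin{equation}\label{shadow}
d(f^{a_j+p}y,f^px_j)<\epsilon\quad\text{for all $j$ and all $0\le p\le b_j-a_j$}.
\end{equation}
When $X'=X$, we say that $f$ has the \emph{specification property}.
\end{definition}

We describe (\ref{shadow}) by saying that $y$ follows $x_j$ on $[a_j,b_j]$. It makes no difference whether $a_1=0$ is allowed, since we can shift the intervals by one and apply $f$ to the resulting point.

\begin{lemma}\label{infinite}
Suppose that $f$ has the specification property on $X'$. Given an infinite sequence of intervals $[a_j,b_j]\subset\IN$ with $a_{j+1}-b_j\ge m(\epsilon/2)$, and points $x_j\in\overline{X'}$, some $y\in X$ satisfies \textup{(\ref{shadow})}.
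\end{lemma}

\begin{proof}
By continuity, choose $x_j'\in X'$ with $d_{b_j-a_j+1}(x_j,x_j')<\epsilon/2$. Let $y_k$ follow $x_1',\ldots,x_k'$ to within $\epsilon/2$ on the first $k$ intervals, and let $y$ be a limit point of the sequence $y_k$. Then $d(f^{a_j+p}y,f^px_j')\le\epsilon/2$ for all $j$ and all $0\le p\le b_j-a_j$, which gives (\ref{shadow}).
\end{proof}

\section{Results}

The first statement is \cite[Theorem 2.1]{Th1}.

\begin{theorem}\label{full}
Let $f$ be a continuous self-map of a compact metric space $X$ with the specification property. If $\varphi\in C(X)$ and $\inf_{\mu\in\Mf(X)}\int\varphi\,d\mu<\sup_{\mu\in\Mf(X)}\int\varphi\,d\mu$, then $P_{\IX}(\psi)=P_X^{classic}(\psi)$ for every $\psi\in C(X)$.
\end{theorem}

If the hypothesis on $\varphi$ fails, then $\IX$ is empty, because every limit point of the measures $\frac1n\sum_{i<n}\delta_{f^ix}$ is invariant. Theorem \ref{full} is the case $X'=X$ of the next statement. This is the main theorem of \cite{Th1} (theorem 2.2 there), strengthened by the middle term in (\ref{bound}).

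\begin{theorem}\label{main}
Let $f$ be a continuous self-map of a compact metric space $X$ with the specification property on an invariant set $X'\subseteq X$. If $\varphi\in C(X)$ and $\inf_{\mu\in\Mf(X')}\int\varphi\,d\mu<\sup_{\mu\in\Mf(X')}\int\varphi\,d\mu$, then for every $\psi\in C(X)$,
\begin{equation}\label{bound}
P_{\IX}(\psi)\ \ge\ P^{classic}_{\overline{X'}}(\psi)\ \ge\ \sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\Mf(X')\Big\}.
\end{equation}
In particular, if the supremum equals $P_X^{classic}(\psi)$, then $P_{\IX}(\psi)=P_X^{classic}(\psi)$.
\end{theorem}

The pressure is not assumed to be finite. The tool which takes the place of the pressure distribution principle is the following lemma. It does not involve specification or $\varphi$. Let $r(\epsilon)$ be the least number of open $\epsilon$-balls of the metric $d$ needed to cover $X$.

\begin{lemma}[Comparison of covers]\label{compare}
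Let $Y,Z\subseteq X$ and $\epsilon,\theta>0$, and let $D\subseteq\IN$ satisfy $\#(D\cap[0,n))\le\theta n$ for all $n$. Suppose that for every $x\in Z$ there is $y\in Y$ with $d(f^ix,f^iy)<\epsilon$ for all $i\in\IN\setminus D$. Then
\[
P_Z(\psi,4\epsilon)\le P_Y(\psi,\epsilon)+c,\quad\text{where }c:=\Var(\psi,6\epsilon)+\theta\big(\log r(\epsilon)+2\|\psi\|\big).
\]
\end{lemma}

\begin{proof}
Partition $X$ into $r=r(\epsilon)$ sets, each contained in an open $\epsilon$-ball. For $B=B_n(z,\epsilon)$, put
\[
B^*:=\{x\in X:d(f^ix,f^iz)<2\epsilon\text{ for all }i\in[0,n)\setminus D\}.
\]
By hypothesis, if a family of balls $B$ covers $Y$, then the sets $B^*$ cover $Z$.

Sort the points $x\in B^*$ into classes by recording which element of the partition contains $f^ix$, for each $i\in D\cap[0,n)$. There are at most $r^{\theta n}$ classes, and two points in one class are at $d_n$-distance less than $4\epsilon$. So $B^*$ is covered by at most $r^{\theta n}$ balls $B'=B_n(z',4\epsilon)$ with $z'\in B^*$. Any point $x$ of such a ball has $d(f^ix,f^iz)<6\epsilon$ for $i\in[0,n)\setminus D$, and hence
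\[
S_n\psi(x)\le S_n\psi(z)+n\Var(\psi,6\epsilon)+2\theta n\|\psi\|.
\]
By the choice of $c$, the balls $B'$ obtained from $B$ satisfy
\[
\sum_{B'}w_{s+c}(B')\le e^{-sn+S_n\psi(z)}\le w_s(B).
\]
They have the same order as $B$. Therefore $M(Z,s+c,4\epsilon,N)\le M(Y,s,\epsilon,N)$ for all $s$ and $N$, which proves the lemma.
\end{proof}

\section{Proof of the main theorem \ref{main}}\label{proof}

The set $K:=\overline{X'}$ is compact and invariant. Take $\mu_1,\mu_2\in\Mf(X')$ with $\int\varphi\,d\mu_1<\int\varphi\,d\mu_2$. By Birkhoff's theorem, $\varphi^*:=\lim_n\frac1nS_n\varphi$ exists $\mu_i$-almost everywhere and $\int\varphi^*d\mu_i=\int\varphi\,d\mu_i$. So there are points $u,v\in K$ with
\[
\alpha:=\varphi^*(u)\le\int\varphi\,d\mu_1<\int\varphi\,d\mu_2\le\varphi^*(v)=:\beta.
\]
Fix any $\epsilon>0$ small enough that $2\Var(\varphi,\epsilon)<\beta-\alpha$.

\subsection{The windows}
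For an integer $q\ge2$, define
\[
W_k:=[q2^k,(q+1)2^k),\qquad D_q:=\bigcup_{k\ge0}W_k.
\]
The windows $W_k$ are disjoint and $\#W_k=2^k$. Those which meet $[0,n)$ have $2^k<n/q$, so
\begin{equation}\label{density}
\#(D_q\cap[0,n))\le 2n/q\quad\text{for all }n.
\end{equation}
The average of $\varphi$ over the $k$th window is
\begin{equation}\label{window}
A_k\varphi(y):=\frac1{2^k}\sum_{i\in W_k}\varphi(f^iy)
=(q+1)\frac{S_{(q+1)2^k}\varphi(y)}{(q+1)2^k}-q\,\frac{S_{q2^k}\varphi(y)}{q2^k}.
\end{equation}
Thus, if $\frac1nS_n\varphi(y)$ converges, then $A_k\varphi(y)$ converges to the same limit.

\subsection{Overwriting an orbit}

\begin{lemma}\label{overwrite}
For every $q\ge2$ and every $x\in K$, there is $y\in\IX$ with $d(f^ix,f^iy)<\epsilon$ for all $i\in\IN\setminus D_q$.
\end{lemma}

\begin{proof}
Let $m:=m(\epsilon/2)$, and choose $k_0$ with $2^{k_0}>2m$. For $k\ge k_0$, let $V_k$ be $W_k$ with its first $m$ and last $m$ elements removed. The complement of $\bigcup_{k\ge k_0}W_k$ in $\IN$ consists of the intervals $[0,q2^{k_0})$ and $[(q+1)2^k,q2^{k+1})$ for $k\ge k_0$. These alternate with the intervals $V_k$, with $m$ unused times between neighbours. By lemma \ref{infinite}, there is a point $y$ which follows, to within $\epsilon$,
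\begin{itemize}
\item the point $f^ax\in K$ on each complementary interval $[a,b]$;
\item the point $u$ on $V_k$ for even $k$, and the point $v$ on $V_k$ for odd $k$.
\end{itemize}
The first condition gives $d(f^ix,f^iy)<\epsilon$ for $i\notin D_q$. The second gives, for even $k\ge k_0$,
\[
\big|A_k\varphi(y)-2^{-k}S_{2^k-2m}\varphi(u)\big|\le\Var(\varphi,\epsilon)+2^{-k}\cdot2m\|\varphi\|,
\]
and the same with $v$ in place of $u$ for odd $k$. Hence
\begin{equation}\label{oscillate}
\limsup_{k\text{ even}}A_k\varphi(y)\le\alpha+\Var(\varphi,\epsilon)<\beta-\Var(\varphi,\epsilon)\le\liminf_{k\text{ odd}}A_k\varphi(y).
\end{equation}
So $A_k\varphi(y)$ diverges, and $y\in\IX$ by (\ref{window}).
\end{proof}

\subsection{Completion of the proof}\label{completion}
By lemma \ref{overwrite} and (\ref{density}), lemma \ref{compare} applies with $Z=K$, $Y=\IX$, $D=D_q$ and $\theta=2/q$. It gives
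\[
P_K(\psi,4\epsilon)\le P_{\IX}(\psi,\epsilon)+\Var(\psi,6\epsilon)+\frac2q\big(\log r(\epsilon)+2\|\psi\|\big).
\]
Our choice of $\epsilon$ did not depend on $q$. Letting $q\to\infty$ and then $\epsilon\to0$, we obtain $P_K(\psi)\le P_{\IX}(\psi)$. Since $\Mf(X')\subseteq\Mf(K)$, theorem \ref{classic} now gives (\ref{bound}). The last assertion follows because $P_{\IX}(\psi)\le P_X(\psi)=P_X^{classic}(\psi)$. \qed

\section{Examples}

\subsection{The full shift}
Let $f$ be the shift on $X=\{0,1\}^{\IN}$, with $\varphi(x)=x_0$ and $\psi=0$. Here the overwriting can be done exactly: replace the symbols of $x$ by $0$ in the even windows and by $1$ in the odd windows. This maps $X$ into $\IX$, and the preimage of a cylinder of length $n$ is a union of at most $2^{2n/q}$ cylinders of length $n$. So $\IX$ has entropy at least $(1-2/q)\log2$ for every $q$.

\subsection{A non-compact invariant subset}
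In the same system, let $X'$ be the set of periodic points. The hypotheses of theorem \ref{main} hold. As $X'$ is countable, every measure in $\Mf(X')$ has zero entropy, and the supremum in (\ref{bound}) is $0$. The middle term is $\log2$, since $X'$ is dense. So the second inequality in (\ref{bound}) can be strict.

\section{Application to Ratios of Birkhoff Sums}

In \cite[\S5]{Th1}, the result on suspension flows is deduced from the following theorem about the base map, with $\rho$ as the roof function. We do not revisit that deduction, but our argument also proves the theorem it rests on.

\begin{theorem}
Let $f$ have the specification property, and let $\varphi,\rho\in C(X)$ with $\rho>0$. Suppose that $\int\varphi\,d\mu/\int\rho\,d\mu$ is not constant on $\Mf(X)$. Let $\widehat X(\varphi,\rho)$ be the set of points where $S_n\varphi/S_n\rho$ diverges. Then $P_{\widehat X(\varphi,\rho)}(\psi)=P_X^{classic}(\psi)$ for every $\psi\in C(X)$.
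\end{theorem}

\begin{proof}
Choose $a$ strictly between two values of $\int\varphi\,d\mu/\int\rho\,d\mu$, and put $g:=\varphi-a\rho$. Then $\int g\,d\mu_1<0<\int g\,d\mu_2$ for some $\mu_1,\mu_2\in\Mf(X)$. Carry out the construction of \S\ref{proof} with $X'=X$ and with $g$ in place of $\varphi$. We have $\alpha<0<\beta$, and we take $\epsilon$ with $\Var(g,\epsilon)<\min\{-\alpha,\beta\}$. By (\ref{oscillate}), the point $y$ constructed in lemma \ref{overwrite} satisfies
\begin{equation}\label{signs}
\limsup_{k\text{ even}}A_kg(y)<0<\liminf_{k\text{ odd}}A_kg(y).
\end{equation}
Suppose that $S_n\varphi(y)/S_n\rho(y)\to t\in\IR$. Then $\frac1nS_n(\varphi-t\rho)(y)\to0$, so (\ref{window}) gives $A_kg(y)=(t-a)A_k\rho(y)+o(1)$. Since $A_k\rho(y)>0$, this contradicts (\ref{signs}). Hence $y\in\widehat X(\varphi,\rho)$, and \S\ref{completion} applies with $Y=\widehat X(\varphi,\rho)$.
\end{proof}

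\end{document}
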